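# Dilations of Markov semigroups: an exact criterion, and dilations that cannot be made full

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalit and Skeide proved that a Markov semigroup over an Ore monoid has a strict *full* dilation if and only if its GNS-subproduct system embeds into a product system. We characterize the existence of *arbitrary* dilations, over a larger class of monoids. The condition is embeddability into a superproduct system satisfying a Frobenius identity. We then encode unitary correlation matrices in triples of commuting unital completely positive maps on matrix algebras. This shows that our condition is strictly weaker than embeddability into a product system, strictly stronger than embeddability into a superproduct system, and undecidable. We also settle both problems in the abstract of their paper: there is a Markov semigroup with a dilation but no full dilation, and a CP-semigroup with a dilation but no strong dilation.

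## 1. Introduction

### Definitions

We follow [SS]. Let $S$ be a monoid with identity $e$, and let $\mathcal B$ be a unital C\*-algebra. A *CP-semigroup* is a family $(T_t)_{t\in S}$ of completely positive contractions on $\mathcal B$ with $T_e=\mathrm{id}$ and $T_t\circ T_s=T_{st}$. (In [SS] this is a semigroup over $S^{op}$.) It is *Markov* if every $T_t$ is unital.

A *dilation*, or weak dilation, is a triple $(\mathcal A,\theta,p)$. Here $\mathcal A$ is a unital C\*-algebra, $\theta$ is a semigroup of \*-endomorphisms of $\mathcal A$, and $p\in\mathcal A$ is a projection with
$$p\mathcal Ap=\mathcal B,\qquad p\theta_t(b)p=T_t(b)\quad(b\in\mathcal B).$$
It is *strong* if $\theta_t(1-p)p=0$ for all $t$. This is automatic for Markov semigroups, since then $\theta_t(p)\ge p$. It is *full* if $\mathcal A$ is the algebra $\mathscr B^a(\mathcal Ap)$ of all adjointable operators on the Hilbert module $\mathcal Ap$. It is *strict* or *normal* if every $\theta_t$ is. For $\mathcal B=M_N$, full means $\mathcal A=B(H)$, and strict then means normal.

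A *superproduct system* is a family of $\mathcal B$-correspondences $E_t$ with associative bimodule isometries $E_s\odot E_t\to E_{st}$, written $x\odot y\mapsto x\cdot y$. We require that $E_e=\mathcal B$ act by the module operations. It is a *product system* if these isometries are unitary. A *unit* is a family $\xi_t\in E_t$ with $\xi_e=1$ and $\xi_s\cdot\xi_t=\xi_{st}$.

We call $(E,\xi)$ a *realization* of $T$ if $T_t(b)=\langle\xi_t,b\xi_t\rangle$. A realization is the same as an embedding of the GNS-subproduct system of $T$ into $E$ [SS, §7].

### Previously known results

- One-parameter Markov semigroups have full dilations [BS].
- Two commuting normal Markov maps on a von Neumann algebra have a dilation [So], and even a full one [SS, §22].
- Three commuting maps may have no full strong dilation [SSo, SS2]. Three commuting Markov maps may have no dilation at all [SS, §18].
- Over an Ore monoid, a Markov semigroup has a strict (or normal) full dilation if and only if it has a realization in a product system [SS, Theorem 12.9 and Appendix A].
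- For arbitrary dilations, [SS, §9] gives a necessary condition: a realization in a superproduct system.

As far as I know, the gap between the last two statements has remained open, as have Questions 10.3, 10.6 and 10.7 of [SS].

### New results

For $x\in E_r$, define $L_x^s:E_s\to E_{rs}$ by $L_x^sy=x\cdot y$.

**Definition.** A superproduct system is *Frobenius* if every $L_x^s$ is adjointable and
$$(L_x^{st})^*(z\cdot w)=\big((L_x^s)^*z\big)\cdot w\qquad(x\in E_r,\ z\in E_{rs},\ w\in E_t).\tag{1}$$

The name comes from the analogous identity for Frobenius monoidal functors [DP]. Product systems are Frobenius, since $L_x^*(x'\cdot y)=\langle x,x'\rangle y$.

Call $S$ *filtered* if $Ss\cap St\ne\emptyset$ for all $s,t$, and if $as=bs$ implies $ra=rb$ for some $r$. Ore monoids and all commutative monoids are filtered.

**Theorem A.** *Let $T$ be a Markov semigroup over a filtered monoid.*

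1. *$T$ has a dilation if and only if it has a realization in a Frobenius superproduct system.*
2. *$T$ has a strict full dilation if and only if it has a realization in a product system.*

*The same holds for normal semigroups, normal dilations and von Neumann correspondences.*

Part 1 is the new criterion. Part 2, which for Ore monoids is the theorem of [SS], follows from the same construction.

A *correlation matrix* is a positive semidefinite matrix with unit diagonal. Let $\mathcal G_n$ be the set of matrices $[\tau(u_i^*u_j)]_{i,j=1}^n$, where the $u_i$ are unitaries in a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\mathcal F_n$ be the convex subset obtained from finite-dimensional algebras.

**Theorem B.** *For every $n\times n$ correlation matrix $\gamma$ there is an explicit Markov semigroup $T^\gamma$ over $\mathbb N_0^3$ on $M_N$, where $N=14n+\operatorname{rank}\gamma+19$, with the following properties.*

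1. *$T^\gamma$ has a realization in a superproduct system.*
2. *$T^\gamma$ has a dilation if and only if $\gamma\in\mathcal G_n$. In that case it has a normal dilation.*
3. *If $T^\gamma$ has a dilation on a C\*-quotient of an injective von Neumann algebra, then $\gamma\in\overline{\mathcal F_n}$.*
4. *If $T^\gamma$ has a normal full dilation, then $\gamma\in\mathcal F_n$.*

**Corollary C.** *The following hold for Markov semigroups over $\mathbb N_0^3$ on matrix algebras.*

- (a) *One on $M_N$, with $N\le184$, has a normal dilation but no normal full dilation. The superproduct system of this dilation embeds into no product system.*
- (b) *One has a normal dilation but no full dilation, even with non-normal endomorphisms. It is not even a limit of Markov semigroups that have full dilations.*
- (c) *One on $M_{77}$ has a realization in a superproduct system but no dilation.*
- (d) *No algorithm decides whether three commuting unital completely positive maps, given by matrices with algebraic entries, have a dilation.*

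By the two-parameter result quoted above, three parameters is the minimum for each of these phenomena.

**Theorem D.** *There is a CP-semigroup over $\mathbb N_0^3$ on $M_{77}$ that has a normal full dilation but no strong dilation.*

Corollary C(b) and Theorem D answer the two questions in the abstract of [SS], the latter being Question 10.3. Corollary C(c) and C(a) answer Questions 10.6 and 10.7 negatively.

## 2. Proof of Theorem A

**Lemma 1.** *Every strong dilation of a CP-semigroup yields a Frobenius realization.*

*Proof.* By [SS, Theorem 9.1], the spaces $E_t=\theta_t(p)\mathcal Ap$ form a superproduct system. The inner product is $\langle x,x'\rangle=x^*x'$, the left action is $\theta_t|_{\mathcal B}$, and the product is
$$x\cdot y=\theta_t(x)y\qquad(y\in E_t).$$
The adjoint of $L_x^s$ is $z\mapsto\theta_s(x^*)z$. Identity (1) is therefore the equality
$$\theta_{st}(x^*)\theta_t(z)w=\theta_t\big(\theta_s(x^*)z\big)w.$$
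Put $\xi_t=\theta_t(p)p$, so that $\langle\xi_t,b\xi_t\rangle=T_t(b)$. Strongness gives
$$\xi_s\cdot\xi_t=\theta_{st}(p)\theta_t(p)p=\theta_{st}(p)\theta_t(1)p=\xi_{st}.\qquad\blacksquare$$

For a strict full dilation, $\theta_t(\mathcal Ap\mathcal A)\mathcal Ap$ is total in $\theta_t(1)\mathcal Ap$. Hence $E_s\cdot E_t=\theta_{st}(p)\theta_t(\mathcal Ap)\mathcal Ap$ is total in $E_{st}$. This proves both "only if" statements.

Conversely, let $(E,\xi)$ be a Frobenius realization of a Markov semigroup $T$.

**The module.** We use the inductive limit of [BS, SS]. The category with objects $s\in S$ and arrows $r:s\to rs$ is filtered. The maps $L^s_{\xi_r}$ are isometries because $\langle\xi_r,\xi_r\rangle=1$.

Let $H$ be the completed inductive limit. It comes with isometries $k_s:E_s\to H$ satisfying $k_{rs}(\xi_r\cdot y)=k_sy$. For each fixed $s$, the set $\bigcup_r k_{rs}E_{rs}$ is a dense submodule of $H$.

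The formula $(k_sz)\cdot w=k_{st}(z\cdot w)$ is compatible with the connecting maps. It defines isometries $v_t:H\odot E_t\to H$, $h\odot w\mapsto h\cdot w$, satisfying $(h\cdot y)\cdot w=h\cdot(y\cdot w)$. Put $\xi=k_e1$. Then $k_tw=\xi\cdot w$ and $\xi=k_t\xi_t$.

Since $\langle k_sy,k_{rs}z\rangle=\langle\xi_r\cdot y,z\rangle$, the map $k_s$ is adjointable, with $k_s^*k_{rs}=(L^s_{\xi_r})^*$. Applying (1) to $h=k_{rs}z$ and using density, we obtain
$$k_{st}^*(h\cdot w)=(k_s^*h)\cdot w\qquad(h\in H,\ w\in E_t).\tag{2}$$

**The algebra.** Let $\mathcal A$ consist of all bounded families $a=(a_s)_{s\in S}$ in $\mathscr B^a(H)$ such that
$$a_{st}(h\cdot w)=(a_sh)\cdot w,\qquad a_{st}^*(h\cdot w)=(a_s^*h)\cdot w\tag{3}$$
for all $s,t\in S$, $h\in H$ and $w\in E_t$. This is a unital C\*-algebra. The shifts
$$\theta_r(a)_s=a_{rs}$$
are unital \*-endomorphisms of $\mathcal A$, and $\theta_t\circ\theta_r=\theta_{rt}$.

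For $b\in\mathcal B$, put $j(b)_s=k_sbk_s^*$. By (2),
$$j(b)_{st}(h\cdot w)=k_{st}\big((bk_s^*h)\cdot w\big)=(j(b)_sh)\cdot w.$$
Thus $j:\mathcal B\to\mathcal A$ is a \*-homomorphism. It is injective because $j(b)_e=\xi b\xi^*$. Put $p=j(1)$.

For $a\in\mathcal A$ and $w\in E_t$, equations (3) and (2) with $s=e$ give
$$k_t^*a_tk_tw=k_t^*\big((a_e\xi)\cdot w\big)=\langle\xi,a_e\xi\rangle w.$$
Hence $pap=j(\langle\xi,a_e\xi\rangle)$. It follows that $p\mathcal Ap=j(\mathcal B)$ and
$$p\theta_t(j(b))p=j(\langle\xi,k_tbk_t^*\xi\rangle)=j(T_t(b)).$$
This proves part 1.

If $E$ is a product system, the $v_t$ are unitary. Condition (3) then says exactly that $a_t=v_t(a_e\odot\mathrm{id})v_t^*$. So $a\mapsto a_e$ identifies $\mathcal A$ with $\mathscr B^a(H)$, $p$ with $\xi\xi^*$, and $\theta_t$ with the strict map $v_t(\,\cdot\odot\mathrm{id})v_t^*$. This proves part 2.

In the von Neumann case, read "total" in the strong topology and replace $H$ by its self-dual completion. The maps $k_s$, $v_t$ and identity (2) extend. Condition (3) reads $a_{st}v_t=v_t(a_s\odot\mathrm{id})$, together with the same equation for $a^*$. It is weak\*-closed because amplification is normal. Thus $\mathcal A$ is a von Neumann algebra, and $j$ and the $\theta_r$ are normal. ∎

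## 3. Construction of $T^\gamma$

### 3.1. Matrix algebras

Let $\mathcal B=B(G)$ with $\dim G<\infty$. Every $\mathcal B$-correspondence is $\mathcal B\otimes F=B(G,G\otimes F)$, where $F$ is the Hilbert space of its central elements. Bimodule maps act only on $F$ [SS, Appendix A].

So superproduct systems over $\mathcal B$ correspond to superproduct systems $(F_t,m_{s,t})$ of Hilbert spaces. The Frobenius property is preserved, since $L_{b\otimes x}=b\otimes L_x$. A realization of a Markov semigroup over $\mathbb N_0^3$ is a family of isometries $V_t:G\to G\otimes F_t$ with $V_0=1$ and
$$V_{s+t}=(1\otimes m_{s,t})(V_s\otimes1)V_t,\qquad T_t(b)=V_t^*(b\otimes1)V_t.\tag{4}$$

### 3.2. Systems over categories

We compose arrows from left to right. A *system* over a small category or poset consists of Hilbert spaces $E_\lambda$, one for each arrow, and associative isometries $E_\lambda\otimes E_\mu\to E_{\lambda\mu}$. Identity arrows have fibre $\mathbb C$, acting by scalars. The system is *unitary* if all these isometries are unitary.

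**Lemma 2.** *Let $\mathcal C$ be a small category with a degree functor $d:\mathcal C\to\mathbb N_0^3$ that vanishes only on identities. Suppose that*
$$\alpha\delta=\alpha'\delta',\quad d(\alpha)\le d(\alpha')\quad\Longrightarrow\quad\alpha'=\alpha\beta,\ \ \delta=\beta\delta'\ \text{ for some }\beta.\tag{5}$$
*For every system $E$ over $\mathcal C$ there is a superproduct system $F$ of Hilbert spaces, with $F_t\supset\bigoplus_{d(\lambda)=t}E_\lambda$ for $t\neq0$, whose product extends that of $E$. If $E$ is unitary, then $F$ is Frobenius.*

*Proof.* Let $\mathcal W$ be the set of finite words in nonidentity arrows in which no two adjacent letters are composable. Multiply two words by concatenating them and composing the two touching letters if possible. This makes $\mathcal W$ a monoid with an additive degree $d$.

The monoid $\mathcal W$ also satisfies (5). Indeed, a factorization of a nonempty word is obtained by cutting one letter into two arrows, possibly identities. If two cuts lie in the same letter, apply (5) in $\mathcal C$. If they lie in different letters, let $\beta$ be the part between them. Should the cut for $\alpha'$ come first, the degree inequality forces $\beta$ to be empty, and the factorizations agree.

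For a word $\alpha$, let $E_\alpha$ be the tensor product of the fibres of its letters. Concatenation, followed where appropriate by the product of $E$, gives associative isometries $E_\alpha\otimes E_\delta\to E_{\alpha\delta}$. They are unitary if $E$ is unitary. Put
$$F_t=\bigoplus_{\alpha\in\mathcal W,\ d(\alpha)=t}E_\alpha.$$
By (5), distinct pairs $(\alpha,\delta)$ of degrees $(s,t)$ have distinct products. Hence $F_s\otimes F_t\to F_{s+t}$ is isometric.

Suppose $E$ is unitary. It suffices to check (1) for $x\in E_\alpha$, $z\in E_{\alpha'}$ and $w\in E_{\delta'}$, where $d(\alpha)\le d(\alpha')$.

If $\alpha'=\alpha\beta$, we may take $z=x'\cdot y$ with $x'\in E_\alpha$ and $y\in E_\beta$. Both sides of (1) then equal $\langle x,x'\rangle\,y\cdot w$.

If $\alpha'\notin\alpha\mathcal W$, then $\alpha'\delta'\notin\alpha\mathcal W$ by (5), and both sides vanish. ∎

### 3.3. A system over six points

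Choose a Hilbert space $K$, unit vectors $\psi,\psi_1,\dots,\psi_n$, and unitaries $u_i,u_i'$ on $K$ such that
$$\langle\psi_i,\psi_j\rangle=\gamma_{ij},\qquad u_i\psi=u_i'\psi=\psi_i.$$
This is always possible. If $\gamma\in\mathcal G_n$ is represented by unitaries in $(\mathcal M,\tau)$, we make the *tracial choice*: $K=L^2(\mathcal M,\tau)$, $\psi=1$, and $u_i,u_i'$ are left and right multiplication by the $i$-th unitary.

Let $(\varepsilon_i)$ be the standard basis of $\mathbb C^n$. Define unitaries on $\mathbb C^n\otimes K$ and $K\otimes\mathbb C^n$ by
$$U(\varepsilon_i\otimes k)=\varepsilon_i\otimes u_ik,\qquad U'(k\otimes\varepsilon_i)=u_i'k\otimes\varepsilon_i.$$

Let $P$ be the six-element poset with $\bot<A_a<B_b<\top$ for all $a,b\in\{0,1\}$. Put
$$E_{\bot A_a}=E_{B_b\top}=\mathbb C^n,\qquad E_{A_aB_b}=K,$$
$$E_{\bot B_b}=\mathbb C^n\otimes K,\qquad E_{A_a\top}=K\otimes\mathbb C^n,\qquad E_{\bot\top}=\mathbb C^n\otimes K\otimes\mathbb C^n.$$
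For $q<q'<q''$, define the product $E_{qq'}\otimes E_{q'q''}\to E_{qq''}$ as follows:

- if $q'=A_0$ or $q'=B_0$, it is the identity;
- if $q'=A_1$, it is $U$ on the factors $\mathbb C^n\otimes K$;
- if $q'=B_1$, it is $U'$ on the factors $K\otimes\mathbb C^n$.

Associativity is automatic except on the chain $\bot<A_1<B_1<\top$. There it says that $U\otimes1$ commutes with $1\otimes U'$. This holds for the tracial choice, which therefore gives a unitary system.

If $\gamma\notin\mathcal G_n$, we replace $E_{A_1B_1}$ by $\{0\}$. The exceptional condition becomes vacuous, and we still have a system.

We single out unit vectors $f^i_{qq'}\in E_{qq'}$:
$$f^i_{qq}=1,\qquad f^i_{\bot A_a}=f^i_{B_b\top}=\varepsilon_i,\qquad f^i_{A_0B_0}=\psi_i,\qquad f^i_{A_1B_0}=f^i_{A_0B_1}=\psi,$$
$$f^i_{\bot B_0}=\varepsilon_i\otimes\psi_i,\qquad f^i_{A_0\top}=\psi_i\otimes\varepsilon_i.$$
They satisfy $f^i_{qq'}\cdot f^i_{q'q''}=f^i_{qq''}$ within each of the subposets
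$$P^-=\{\bot,A_0,A_1,B_0\},\qquad P^+=\{A_0,B_0,B_1,\top\}.$$

### 3.4. A box with one point removed

We write points of $\mathbb N_0^3$ as three digits. Let
$$Q=\big(\{0,1\}^2\times\{0,1,2\}\big)\setminus\{011\}.$$
The following table defines an order-preserving map $\pi:Q\to P$.

| $v$ | 000, 100 | 001, 002 | 010, 110 | 101, 111 | 012 | 102, 112 |
|---|---|---|---|---|---|---|
| $\pi(v)$ | $\bot$ | $A_0$ | $A_1$ | $B_0$ | $B_1$ | $\top$ |

Thus $E_{vw}=E_{\pi(v)\pi(w)}$ is a system over $Q$.

A *cell* is a pair $v\le w$ in $Q$ such that $w-v\in\{0,1\}^3$ and the lattice interval $[v,w]$ avoids $011$. Subintervals of cells are cells. There are 11 vertices, 16 edges, and six squares:
$$[000,101],\quad[100,111],\quad[000,110],\quad[101,112],\quad[001,102],\quad[002,112].\tag{6}$$

The map $\pi$ sends each cell into $P^-$ or $P^+$. Hence the vectors $f^i_{vw}=f^i_{\pi(v)\pi(w)}$ satisfy, within every cell,
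$$f^i_{vu}\cdot f^i_{uw}=f^i_{vw}.\tag{7}$$

Put $X_{vw}=\operatorname{span}_i f^i_{vw}$. The Gram matrix of these spanning vectors is:

- $\gamma$ for the edge $(001,101)$;
- the identity matrix for the six squares and eight of the edges;
- the all-ones matrix for the vertices and the remaining seven edges.

Consequently
$$G=\mathbb C\Omega\oplus\bigoplus_{\text{cells }(v,w)}X_{vw}$$
has dimension $14n+\operatorname{rank}\gamma+19$.

### 3.5. The semigroup

The dynamics removes the end of a cell, or sends it to the absorbing state $\Omega$ when this is impossible. This adapts the Fock-space construction of [SSo] and the unitalization of [SS2].

Define a category $\mathcal C$ with objects $Q\cup\{\infty\}$ and the following arrows, where $v\le w$ in $Q$ and $t\in\mathbb N_0^3$.

| Arrow | Condition | Degree | Fibre |
|---|---|---|---|
| $(v,w):v\to w$ | none | $w-v$ | $E_{vw}$ |
| $(t;v,w):\infty\to w$ | $t\not\le w-v$ | $t$ | a copy $\{[x]_t\}$ of $E_{vw}$ |
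| $(t):\infty\to\infty$ | none | $t$ | $\mathbb C\omega_t$, with $\omega_t$ a unit vector |

Composition is given by
$$(u,v)(v,w)=(u,w),\qquad(t;u,v)(v,w)=(t+w-v;u,w),$$
$$(s)(t;v,w)=(s+t;v,w),\qquad(s)(t)=(s+t).$$
Extend the product of $E$ by
$$[x]_t\cdot y=[x\cdot y]_{t+w-v}\quad(y\in E_{vw}),\qquad\omega_s\cdot[x]_t=[x]_{s+t},\qquad\omega_s\cdot\omega_t=\omega_{s+t}.$$
This is a system over $\mathcal C$. It is unitary for the tracial choice.

To verify (5), first define the same category using the whole box in place of $Q$. There, every arrow of degree $r+s$ factors uniquely into arrows of degrees $r$ and $s$. The only case needing comment is $(r+s;v,w)$. It factors as $(r;v,w-s)(w-s,w)$ if $s\le w-v$, and as $(r)(s;v,w)$ otherwise. Unique factorization implies (5), and (5) passes to full subcategories.

Let $F$ be the superproduct system given by Lemma 2. Put $V_0=1$, and for $t\ne0$ define $V_t:G\to G\otimes F_t$ by
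$$V_t\Omega=\Omega\otimes\omega_t,\qquad V_tf^i_{vw}=\begin{cases}f^i_{v,w-t}\otimes f^i_{w-t,w}&\text{if }t\le w-v,\\ \Omega\otimes[f^i_{vw}]_t&\text{otherwise.}\end{cases}\tag{8}$$
By (7), $V_t$ is well defined and isometric on each summand of $G$. Different summands have orthogonal images, so $V_t$ is an isometry.

The first identity in (4) is clear on $\Omega$. On $f^i_{vw}$ there are three cases.

- If $s+t\le w-v$, it follows from (7).
- If $t\le w-v$ but $s+t\not\le w-v$, it is $[f^i_{v,w-t}]_s\cdot f^i_{w-t,w}=[f^i_{vw}]_{s+t}$.
- If $t\not\le w-v$, it is $\omega_s\cdot[f^i_{vw}]_t=[f^i_{vw}]_{s+t}$.

Therefore
$$T^\gamma_t(b)=V_t^*(b\otimes1)V_t$$
is a Markov semigroup on $B(G)$. All inner products among the vectors in (8) are $0$, $1$ or entries of $\gamma$. So $T^\gamma$ depends, up to unitary equivalence, only on $\gamma$ and not on the choices in §3.3.

We have proved Theorem B(1). If $\gamma\in\mathcal G_n$, then $F$ is Frobenius, and Theorem A gives a normal dilation.

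## 4. Completion of the proof of Theorem B

The next proposition is modelled on the way traces arise from synchronous quantum correlations [P+].

**Proposition 3.** *Let $(\mathcal A,\theta,p)$ be any dilation of $T^\gamma$. There are a state $\varphi$ on $\mathcal A$ and contractions $a_1,\dots,a_n\in\mathcal A$ such that*
$$\varphi(a_i^*a_j)=\gamma_{ij},\qquad\varphi(a_ia)=\varphi(aa_i)\quad(a\in\mathcal A).$$
*If the dilation is normal, so is $\varphi$.*

*Proof.* **Step 1: transferring the relations.** Let $(F',V')$ be the realization given by Lemma 1 and §3.1. Explicitly,
$$F'_t=\{x\in\theta_t(p)\mathcal Ap:\ \theta_t(b)x=xb\text{ for all }b\in\mathcal B\},\qquad x^*y=\langle x,y\rangle p.$$
The assignment $(b\otimes1)V_tg\mapsto(b\otimes1)V_t'g$ is isometric and $\mathcal B$-linear. It therefore has the form $1\otimes\iota_t$, where $\iota_t$ is an isometry from a subspace of $F_t$ into $F'_t$.

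By (8) with $t=w-v$, that subspace contains $f^i_{vw}$ for each cell $(v,w)$. Put $h^i_{vw}=\iota_{w-v}f^i_{vw}$. For $v\le u\le w$ we then have
$$V'_{w-u}f^i_{vw}=f^i_{vu}\otimes h^i_{uw}.$$
Applying (4) for $V'$, with $s=u-v$ and $t=w-u$, gives
$$h^i_{vu}\cdot h^i_{uw}=h^i_{vw}.\tag{9}$$

Define the unit vectors
$$x_i=h^i_{001,101}\cdot h^i_{101,111},\qquad y=h^i_{010,110}\cdot h^i_{110,111},\qquad z=h^i_{001,002}\cdot h^i_{002,012}.$$
Then $x_i^*x_j=\gamma_{ij}p$. The vectors $y$ and $z$ do not depend on $i$, because the corresponding vectors $f^i$ are $1$ and $\psi$. Also put
$$c_i=h^i_{000,001},\qquad b_i=h^i_{000,010},\qquad d_i=h^i_{111,112},\qquad l_i=h^i_{012,112}.$$

By (9), the product of the $h^i$ along a path is unchanged when the path is moved across a square. The first three squares in (6) give the moves
$$(000,001,101,111)\sim(000,100,101,111)\sim(000,100,110,111)\sim(000,010,110,111).$$
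The last three give
$$(001,101,111,112)\sim(001,101,102,112)\sim(001,002,102,112)\sim(001,002,012,112).$$
Hence $c_i\cdot x_i=b_i\cdot y$ and $x_i\cdot d_i=z\cdot l_i$. Write $\theta_1,\theta_2,\theta_3$ for the three generating endomorphisms. In $\mathcal A$, these relations are
$$\theta_1\theta_2(c_i)\,x_i=\theta_1\theta_3(b_i)\,y,\tag{10}$$
$$\theta_3(x_i)\,d_i=\theta_1(z)\,l_i.\tag{11}$$

**Step 2: the contractions.** Put $g_i=\theta_2(c_i^*)\theta_3(b_i)$. We have $c_i^*c_i=b_i^*b_i=p$, $\theta_1\theta_2(p)x_i=x_i$ and $\theta_1\theta_3(p)y=y$. So (10) gives $\theta_1(g_i)y=x_i$ and $\theta_1(g_i^*)x_i=y$. The contractions $a_i=g_ig_1^*$ therefore satisfy
$$\theta_1(a_i)x_1=x_i,\qquad\theta_1(a_i^*)x_i=x_1.\tag{12}$$

**Step 3: the state.** For $b\in\mathcal B$ we have $d_i^*\theta_3(b)d_i=b=l_i^*\theta_1(b)l_i$. Let $\zeta$ be the common value in (11), and let $a\in\mathcal A$. Both $x_i^*\theta_1(a)x_i$ and $z^*\theta_3(a)z$ lie in $p\mathcal Ap=\mathcal B$. Computing with each side of (11) yields
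$$x_i^*\theta_1(a)x_i=\zeta^*\,\theta_1\theta_3(a)\,\zeta=z^*\theta_3(a)z.$$
Let $\operatorname{tr}$ be the normalized trace on $\mathcal B$. Then the state
$$\varphi(a)=\operatorname{tr}\big(x_i^*\theta_1(a)x_i\big)$$
does not depend on $i$. It is normal if $\theta_1$ is normal.

Using (12), and evaluating $\varphi$ first with $x_1$ and then with $x_i$, we get
$$\varphi(aa_i)=\operatorname{tr}\big(x_1^*\theta_1(a)x_i\big)=\varphi(a_ia).$$
Finally, $\varphi(a_i^*a_j)=\operatorname{tr}(x_i^*x_j)=\gamma_{ij}$. ∎

**Proof of B(2), necessity.** The state $\varphi$ is tracial on $C^*(1,a_1,\dots,a_n)$. In the GNS von Neumann algebra of this trace, the contractions $a_i$ become unitaries, because $\varphi(a_i^*a_i)=\varphi(a_ia_i^*)=1$. Hence $\gamma\in\mathcal G_n$. ∎

**Proof of B(3).** Let $q:\mathcal I\to\mathcal A$ be a quotient map with $\mathcal I\subset B(H)$ injective. Let $\mathbb E:B(H)\to\mathcal I$ be a conditional expectation. Lift the $a_i$ to contractions $\tilde a_i\in\mathcal I$, and let $\mathcal D$ be the unital C\*-algebra they generate. The state $\phi=\varphi\circ q\circ\mathbb E$ satisfies $\phi(da)=\phi(ad)$ for all $d\in\mathcal D$ and $a\in B(H)$.

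Thus $\phi|_{\mathcal D}$ is an amenable trace. By the Connes–Kirchberg theorem [BO, Theorem 6.2.7], there are unital completely positive maps $\Psi_\nu$ from $\mathcal D$ to matrix algebras such that, for $d,d'\in\mathcal D$,
$$\operatorname{tr}\Psi_\nu(d)\to\phi(d),\qquad\|\Psi_\nu(dd')-\Psi_\nu(d)\Psi_\nu(d')\|_2\to0.$$
The contractions $m_{i,\nu}=\Psi_\nu(\tilde a_i)$ therefore satisfy $\operatorname{tr}(m_{i,\nu}^*m_{j,\nu})\to\gamma_{ij}$. Write $m_{i,\nu}=u_{i,\nu}|m_{i,\nu}|$ with $u_{i,\nu}$ unitary. Then
$$\|u_{i,\nu}-m_{i,\nu}\|_2^2\le1-\operatorname{tr}|m_{i,\nu}|^2\to0.$$
Hence $\gamma\in\overline{\mathcal F_n}$. ∎

**Proof of B(4).** Now $\mathcal A=B(H)$ and $\varphi=\operatorname{Tr}(\rho\,\cdot)$ for a density operator $\rho$. Each $a_i$ commutes with $\rho$. Since $\varphi(a_i^*a_i)=1$, it restricts to a unitary on every eigenspace of $\rho$ with nonzero eigenvalue. These eigenspaces are finite-dimensional.

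So $\gamma$ is a countable convex combination of elements of $\mathcal F_n$. A convex subset of a finite-dimensional space, closed or not, contains the convergent countable convex combinations of its points. Hence $\gamma\in\mathcal F_n$. ∎

## 5. Proof of Corollary C

**(a)** The set $\mathcal G_{11}$ is compact [DJ], whereas $\mathcal F_{11}$ is not closed [MR, §3]. Choose $\gamma\in\mathcal G_{11}\setminus\mathcal F_{11}$ and apply B(2) and B(4). Here $N\le154+11+19=184$. An embedding of the dilation's superproduct system into a product system would give a normal full dilation, by Theorem A(2).

**(b)** Connes' embedding problem has a positive answer if and only if $\mathcal G_n=\overline{\mathcal F_n}$ for all $n$ [K, DJ]. Its answer is negative [J+]. Choose $\gamma\in\mathcal G_n\setminus\overline{\mathcal F_n}$, so that $T^\gamma$ has a normal dilation.

Suppose that $T^{(k)}_t\to T^\gamma_t$ for every $t$, and that each $T^{(k)}$ has a dilation $(B(H_k),\theta^{(k)},p_k)$. The sequence may be constant. Form the C\*-ultraproduct of these dilations along a free ultrafilter. Its corner is the ultrapower of $M_N$, which is $M_N$, so it is a dilation of $T^\gamma$. Its algebra is a quotient of the injective algebra $\prod_kB(H_k)$. This contradicts B(3).

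**(c)** We use the kind of obstruction found in [DJ]. Let $\gamma$ be the Gram matrix of the vectors
$$\varepsilon_1,\qquad\varepsilon_2,\qquad(\varepsilon_1+\varepsilon_2)/\sqrt2,\qquad(\varepsilon_1+\mathrm i\varepsilon_2)/\sqrt2.$$
Unitaries representing $\gamma$ would satisfy $u_3=(u_1+u_2)/\sqrt2$ and $u_4=(u_1+\mathrm iu_2)/\sqrt2$, by faithfulness of the trace. Unitarity then gives $u_1^*u_2\pm u_2^*u_1=0$, which is impossible. So $\gamma\notin\mathcal G_4$. Apply B(1) and B(2), with $N=56+2+19=77$.

**(d)** A linear system over $\mathbb Z_2$ in $m$ variables has a *solution group* $\Gamma$. It is generated by involutions $g_1,\dots,g_m$ and a central involution $J$. Generators occurring in a common equation commute, and each equation is imposed multiplicatively, with $J$ in the role of $-1$. It is undecidable whether $J\ne1$ [Sl, §§2–3]. In the spirit of [FMS], we reduce this question to finitely many membership questions for $\mathcal G_n$.

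For each equation $j$, let $\sigma$ range over its satisfying $\pm1$-assignments. We claim that $J\ne1$ if and only if some tracial von Neumann algebra contains projections $P_{j\sigma}$ such that
$$\sum_\sigma P_{j\sigma}=1,\qquad\sum_\sigma\sigma_kP_{j\sigma}=\sum_\sigma\sigma_kP_{j'\sigma}\quad\text{whenever variable $k$ occurs in both $j$ and $j'$.}\tag{13}$$
Such projections give a representation of $\Gamma$ with $g_k\mapsto\sum_\sigma\sigma_kP_{j\sigma}$ and $J\mapsto-1$.

Conversely, if $J\ne1$, work in $L(\Gamma)(1-J)/2$. Take $P_{j\sigma}=\prod_k(1+\sigma_kg_k)/2$, with $k$ ranging over the variables of equation $j$. These satisfy (13). Moreover, the normalized trace of every group element in this algebra is $0$ or $\pm1$.

We encode projections by unitaries, using the device of Regev, Slofstra and Vidick described in [MR, §3]. Consider the unitaries
$$1,\qquad s_{j\sigma}=1-2P_{j\sigma},\qquad s'_{j\sigma}=\tfrac{1+\mathrm i}{2}\,1+\tfrac{1-\mathrm i}{2}\,s_{j\sigma}.\tag{14}$$
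For the projections just constructed, their Gram matrix has entries in $4^{-m}\mathbb Z[\mathrm i]$.

List all correlation matrices with entries in $4^{-m}\mathbb Z[\mathrm i]$, indexed by the symbols in (14), whose Gram vectors satisfy the linear relations (13) and (14). This list is finite and computable. If $J\ne1$, it meets $\mathcal G_n$.

Conversely, suppose a listed matrix is represented by unitaries. After a left multiplication, we may assume that the first unitary is $1$. The linear relations hold as operator identities, by faithfulness of the trace. Since
$$s'^*s'=1-\tfrac{\mathrm i}{2}(s-s^*),$$
every $s_{j\sigma}$ is self-adjoint. So the $P_{j\sigma}=(1-s_{j\sigma})/2$ are projections satisfying (13), and $J\ne1$.

By B(2), $J\ne1$ if and only if $T^\gamma$ has a dilation for some listed $\gamma$. Formula (8) and Gram–Schmidt orthonormalization compute the generators of each $T^\gamma$ with algebraic entries. This proves (d). ∎

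## 6. Proof of Theorem D

The idea is that rescaling a semigroup preserves the obstruction to strong dilations, while every sufficiently small semigroup has a dilation. Write $|t|=t_1+\dots+t_d$.

**Proposition 4.** *Let $R$ be a CP-semigroup over $\mathbb N_0^d$ on a unital C\*-algebra $\mathcal B$. If*
$$\sum_{t\ne0}\|R_t\|^{1/2}\le\tfrac12,$$
*then $R$ has a strict full dilation.*

*Proof.* Let $(\mathcal E_t,\eta_t)$ be the GNS-correspondence of $R_t$ with its cyclic vector. Put
$$D=\mathcal B\oplus\bigoplus_{t\ne0}\mathcal E_t,$$
and let $\omega$ be the element $1$ of the first summand. The correspondences $D_t=D^{\odot|t|}$ form a product system. The vectors $\zeta_t=\eta_t\odot\omega^{\odot(|t|-1)}\in D_t$ satisfy $\langle\zeta_t,b\zeta_t\rangle=R_t(b)$.

Let $H$ be the direct sum of copies, indexed by $u\in\mathbb N_0^d$, of the Fock module $\bigoplus_sD_s$. Right multiplication in each copy defines adjointable isometries $v_t:H\odot D_t\to H$. Since $(D_t)$ is a product system, the maps
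$$\theta_t(a)=v_t(a\odot\mathrm{id})v_t^*$$
form a semigroup of strict endomorphisms of $\mathscr B^a(H)$.

We define a vector $\xi\in H$ one copy at a time. For $u\ne0$, put $\alpha_u=\|R_u\|^{1/4}$ and
$$\xi^{(u)}=\alpha_u1\oplus\alpha_u^{-1}\zeta_u\in D_0\oplus D_u,$$
with $\xi^{(u)}=0$ if $R_u=0$. Then $\sum_{u\ne0}\|\xi^{(u)}\|^2\le2\sum_{u\ne0}\|R_u\|^{1/2}\le1$. Put
$$\xi^{(0)}=\Big(1-\sum_{u\ne0}\langle\xi^{(u)},\xi^{(u)}\rangle\Big)^{1/2}\in D_0.$$
Now $\langle\xi,\xi\rangle=1$. So $b\mapsto\xi b\xi^*$ identifies $\mathcal B$ with the corner of $\mathscr B^a(H)$ given by $p=\xi\xi^*$.

Fix $t\ne0$. In copy $u$, the vector $v_t^*\xi$ vanishes unless $u\ge t$, in which case it lies in $D_{u-t}\odot D_t$. The vector $\xi^{(u)}$ has components only in degrees $0$ and $u$. Hence only the copy $u=t$ contributes to $(\xi^*\odot\mathrm{id})v_t^*\xi$, and this vector equals $\zeta_t$. Therefore
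$$\langle\xi,\theta_t(\xi b\xi^*)\xi\rangle=\langle\zeta_t,b\zeta_t\rangle=R_t(b).\qquad\blacksquare$$

Now let $T$ be the Markov semigroup on $M_{77}$ from Corollary C(c), and put
$$R_t=64^{-|t|}\,T_t.$$
Then
$$\sum_{t\ne0}\|R_t\|^{1/2}=(8/7)^3-1=\tfrac{169}{343}<\tfrac12.$$
By Proposition 4, $R$ has a strict full dilation, which is normal because $\mathcal B$ is a matrix algebra.

Suppose $R$ had a strong dilation. Lemma 1 would give a Frobenius realization $(E,\xi)$ of $R$. The unit $(8^{|t|}\xi_t)$ would then realize $T$ in the same system. By Theorem A, $T$ would have a dilation, contradicting Corollary C(c). ∎
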